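\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbb X}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lebesgue-type inequalities for rational functions]{Lebesgue-type inequalities for rational functions and exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
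We prove Lebesgue-type inequalities for two classical dictionaries to which the theory of the Weak Chebyshev Greedy Algorithm does not apply. We introduce a greedy reweighting algorithm which, in every Banach function space on an interval or a circle, produces rational functions of degree $4N$ whose error is within an absolute constant of the best error of degree $N$. The same holds in $d$ variables with degree $2(d+1)N$. In $L^p$, $p\geq2$, the constant can be lowered to $1+\e$ with degree $O(N/\e)$. For univariate data on a finite set the number of arithmetic operations is polynomial. As applications we obtain near-best rational approximation in the Hardy spaces $H^p$, and near-best $L^2$ approximation by exponential sums with no separation of the frequencies.
\end{abstract}

\maketitle

\section{Introduction}

A central problem in sparse approximation is to construct, for each individual element, an approximant which is nearly as accurate as the best one with a given number of terms. Let $\mathcal D$ be a dictionary in a Banach space $\X$. Write $\Sigma_N$ for the set of linear combinations of at most $N$ of its elements, and $\sigma_N(f)=\dist(f,\Sigma_N)$. One looks for an algorithm which gives $\mathcal A_N(f)\in\Sigma_{\phi(N)}$ with
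\begin{equation}\label{leb}
\|f-\mathcal A_N(f)\|\leq C\,\sigma_N(f),\qquad f\in\X.
\end{equation}
This is a \emph{Lebesgue-type inequality}. If it holds with $\phi(N)=O(N)$, the dictionary is called \emph{almost greedy} for the algorithm.

For the Weak Chebyshev Greedy Algorithm (WCGA), such inequalities were proved by Temlyakov \cite{T14} and sharpened by Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov \cite{DGHKT}; see also \cite{G22} and the surveys \cite{T25,DT}. These results assume that the coefficients of a sparse element are controlled by its norm, as in properties \texttt{A2} and \texttt{A3} of \cite{DGHKT}. The same is true of the Hilbert space results based on restricted isometries \cite{Z11}. Such hypotheses exclude two of the oldest families of nonlinear approximation, the normalized Cauchy kernels and exponentials
\begin{equation}\label{dicts}
x\mapsto (x-a)^{-1},\qquad x\mapsto e^{ax},
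\end{equation}
where $a$ is a free complex parameter. Two atoms can be arbitrarily close, so \texttt{A2} and \texttt{A3} fail already for two-term sums.

The WCGA itself also fails here. Take the Cauchy kernels in $L^p[-1,1]$, $1<p<\infty$, and a weakness parameter less than $1$. At each step the admissible poles contain an open set. So if $f$ is a single atom, some realization never selects it. By linear independence the remainders never vanish, and \eqref{leb} is false for every $\phi$.

In this paper we show that both families are nevertheless almost greedy, the first in every Banach function space and the second in $L^2$. The algorithm uses a norming functional at each step, as the WCGA does. It uses it to update a weight on the domain, instead of selecting an atom. The degree of the approximant stays fixed as the algorithm runs.

\medskip

We now describe the setting. Let $\Om$ be a compact subset of the closed unit polydisc of $\C^d$. Let $\cM$ be a family of positive Borel measures on $\Om$ with $\sup_{g\in\cM}g(\Om)=1$. We consider the space $\X$ of complex Borel functions with finite norm
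\begin{equation}\label{n1}
\|u\|=\sup_{g\in\cM}\int|u|\,dg.
\end{equation}
Every Banach function space with the Fatou property and $\|1\|=1$ has this form \cite[Chapter 1]{BS}. This covers the $L^p$, Orlicz and Lorentz norms of any probability measure. The uniform norm is obtained from the Dirac masses. We also consider the $2$-convex norms
\begin{equation}\label{n2}
\|u\|^2=\sup_{g\in\cM}\int|u|^2\,dg,
\end{equation}
which include those of $L^p$, $2\leq p\leq\infty$.

Let $\cP_m$ be the space of complex polynomials of degree at most $m$ in each variable, and put
\[
\cR_N=\{P/Q\;:\;P,Q\in\cP_N,\ Q\text{ has no zeros in }\Om\},\qquad \rho_N(f)=\dist(f,\cR_N).
\]
Throughout, $m\geq N\geq1$ are integers and
\[
n=\dim\cP_m=(m+1)^d,\qquad \la=\frac{\dim\cP_m}{\dim\cP_{m-N}}=\Big(\frac{m+1}{m+1-N}\Big)^d.
\]
We denote by $\Theta$ the normalized Haar measure of $\T^d$, and fix a weakness parameter $\tau\in(0,1]$. The value $\tau=1$ is allowed when the suprema in \eqref{n1} or \eqref{n2} are attained.

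\medskip\noindent
\textbf{Weak Reweighting Algorithm (WRA).} Given $f\in\X$, start with the measure $w_0=0$. At step $t\geq0$ take an orthonormal basis $(q_j,h_j)_{j=1}^{2n}$ of $\cP_m\times\cP_m$ for the Hermitian form
\[
G_t(q,h)=\int_{\T^d}\big(|q|^2+|h|^2\big)\,d\Theta+\int_\Om|fq-h|^2\,dw_t.
\]
Define
\[
K_t=\sum_j|q_j|^2,\qquad U_t=\sum_j|fq_j-h_j|^2,\qquad E_t=(U_t/K_t)^{1/2},
\]
and the approximant
\begin{equation}\label{rt}
r_t=\frac1{K_t}\sum_j\overline{q_j}\,h_j .
\end{equation}
Pick $g_t\in\cM$ with $\int E_t\,dg_t\geq\tau\|E_t\|$, and let $A_t=\{E_t\geq\tau\|E_t\|/2\}$. Finally, set $w_{t+1}=w_t+\omega_t$, where
\[
d\omega_t=c_t\,\mathbf 1_{A_t}\,E_t\,U_t^{-1}\,dg_t
\]
and the constant $c_t>0$ is chosen so that $\int U_t\,d\omega_t=1$.

\medskip

For norms of the form \eqref{n2} we also use a variant WRA$(\eta)$, with a step size $0<\eta\leq1$. Here one picks a nonzero $g_t\in\cM$ with $\int|f-r_t|^2dg_t\geq\tau^2\|f-r_t\|^2$, and takes
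\[
d\omega_t=c_t\,K_t^{-1}\,dg_t,\qquad \int U_t\,d\omega_t=\eta .
\]
In $L^2(\mu)$ the update is just $dw_{t+1}=dw_t+c_t\,d\mu/K_t$.

The number of steps depends logarithmically on the conditioning of the rational function with which we compare. For $R=P/Q\in\cR_N$ and $\dt>0$ let
\[
\kappa(R)=\frac{\max_{\T^d}(|P|^2+|Q|^2)^{1/2}}{\min_\Om|Q|},\qquad
L(R,\dt)=\log\frac{2\kappa(R)}{\min\{\dt,1\}},
\]
where any fixed representation $P/Q$ may be used. Our main results are the following. Neither $R$ nor $\dt$ is known to the algorithm.

\begin{theorem}\label{th1}
Let $\X$ have a norm of the form \eqref{n1}. Let $f\in\X$, $R\in\cR_N$ and $\dt>0$ satisfy $\|f-R\|\leq\dt$. Then every realization of the WRA satisfies
\[
\|f-r_t\|\leq\|E_t\|\leq 10\,\tau^{-1}\la\,\dt
\]
for some $t\leq40\,n\,L(R,\dt)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\X$ have a norm of the form \eqref{n2}, and let $f,R,\dt$ be as above. Then every realization of the WRA$(\eta)$ satisfies
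\[
\|f-r_t\|\leq \tau^{-1}(1+\eta)^{3/2}\sqrt\la\;\dt
\]
for some $t\leq32\,n\,\eta^{-2}\big(L(R,\dt)+\log(1/\eta)\big)$.
\end{theorem}

On a cube or a torus the functions $r_t$ are rational, and we obtain Lebesgue-type inequalities.

\begin{corollary}\label{cor}
If $\Om\subset[-1,1]^d$ or $\Om\subset\T^d$, then $r_t\in\cR_{2m}$ for all $t$. In particular, with $m=(d+1)N$, the WRA gives rational functions of degree at most $2(d+1)N$ such that
\begin{equation}\label{main}
\inf_t\|f-r_t\|\leq 28\,\tau^{-1}\rho_N(f),\qquad f\in\X.
\end{equation}
If $\rho_N(f)>0$, one of the $r_t$ satisfies this bound.
\end{corollary}

The constant does not depend on $N$, $d$, $\Om$ or the norm. When $d=1$, the Cauchy kernels satisfy $\Sigma_N\subset\cR_N\subset\overline{\Sigma_{N+1}}$. So, up to an arbitrarily small perturbation of the approximant, \eqref{main} gives \eqref{leb} with $\phi(N)=4N+1$. In $L^p$, $2\leq p<\infty$, Theorem \ref{th2} with $\tau=1$, small $\eta$ and $m\approx dN/\e$ gives the constant $1+\e$.

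In the two most common situations the number of steps can be bounded in advance.

\begin{theorem}\label{th3}
Let $d=1$, and assume one of the following.
\begin{enumerate}
\item[(a)] $\Om$ has $M>N$ points, and for some $\zeta\in(0,1]$ we have $|x-x'|\geq\zeta$ and $\|\mathbf 1_{\{x\}}\|\geq\zeta$ for all distinct $x,x'\in\Om$. In this case put $B(\dt)=N\log(2/\zeta)+\log(2/\dt)$.
\item[(b)] $\X=L^p([-1,1],dx/2)$, $1\leq p<\infty$. In this case put $B(\dt)=pN\log(2N/\dt)$.
\end{enumerate}
Let $|f|\leq1$, $0<\dt\leq1$ and $\sigma=\max\{\rho_N(f),\dt\}$. Then the WRA reaches the error $20\,\tau^{-1}\la\sigma$ within $C\,m\,B(\dt)$ steps. For norms of the form \eqref{n2}, the WRA$(\eta)$ reaches the error $\tau^{-1}(1+\eta)^{5/2}\sqrt\la\,\sigma$ within $C\eta^{-2}m\,B(\eta\dt)$ steps. Here $C$ is an absolute constant.
\end{theorem}

In case (a) each step takes $O(Mm^2+m^3)$ arithmetic operations, square roots included, together with the computation of one norm and one norming measure. Thus rational least squares fitting on a line or a circle can be solved within constant factors, in both degree and error, with polynomially many operations. The tolerance $\dt$ affects only the running time, and only logarithmically.

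Our first application concerns the Hardy spaces $H^p$ of the disc. For $p=2$ this is the problem of $H^2$ model reduction. Let $\cR_N^+$ consist of the elements of $\cR_N$ with no poles in the closed disc, and let $\rho_N^+(f)=\dist(f,\cR_N^+)$. We write $\mathbf P$ for the Riesz projection.

\begin{theorem}\label{th4}
Let $1<p<\infty$, $f\in H^p$, and run either algorithm in $L^p(\T)$ with $\tau=1$. Then $\mathbf Pr_t\in\cR_m^+$ for all $t$. For the WRA with $m=\lceil(1+\e)N\rceil$,
\[
\inf_t\|f-\mathbf Pr_t\|_p\leq C_p\,(1+1/\e)\,\rho_N^+(f).
\]
For $p=2$ and any $m\geq N$, the WRA$(\eta)$ gives
\[
\inf_t\|f-\mathbf Pr_t\|_2\leq(1+\eta)^{3/2}\Big(\frac{m+1}{m+1-N}\Big)^{1/2}\rho_N^+(f).
\]
\end{theorem}

The second application is Prony's problem with arbitrary noise.

\begin{theorem}\label{th5}
Consider the dictionary $\{e^{ax}\}_{a\in\C}$ in $L^2[0,1]$, or the dictionary $\{(z^k)_{k=0}^{M-1}\}_{z\in\C}$ in $\ell^2_M$, $M>N$. Let $\la=(m+1)/(m+1-N)$. The WRA$(\eta)$, applied to the Fourier transform of $f$, produces $s_t\in\overline{\Sigma_{2m+1}}$ with
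\[
\inf_t\|f-s_t\|_2\leq(1+\eta)^{3/2}\sqrt\la\;\sigma_N(f).
\]
In $\ell^2_M$, for $0<\dt\leq1$, the error $(1+\eta)^{5/2}\sqrt\la\,\max\{\sigma_N(f),\dt\|f\|_2\}$ is reached within $C\eta^{-2}m\big(N\log M+\log\frac2{\eta\dt}\big)$ steps.
\end{theorem}

We briefly compare with earlier work. In the uniform norm, real rational approximation is a quasi-convex problem, solved by differential correction \cite{CL,BPR}. On the circle one has the theory of Adamjan, Arov and Krein \cite{AAK}, and a quasi-convex relaxation with positive denominators \cite{SMD}. So the main interest of our results is in integral norms, where the problem is not quasi-convex. The methods used in practice include the Sanathanan--Koerner iteration \cite{SK}, vector fitting \cite{GS}, IRKA \cite{GAB} and AAA \cite{NST}. We are not aware of a bound of the form \eqref{leb} with $\phi(N)=O(N)$ for any of them, or for any other polynomial-time method, even in $L^2$. For exponential sums with real frequencies and no frequency gap, Chen, Kane, Price and Song \cite{CKPS} obtain a constant factor using approximants whose order is polynomial in $N$ and in the logarithm of the tolerance. Their aim is recovery from few samples, which we do not address.

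Several ingredients below have known origins. The linearization $fq-h$, reweighted by the inverse square of the previous denominator, is due to \cite{SK}. We replace that denominator by the sum of squares $K_t$, in the spirit of Tyler's iteration \cite{Ty}, and we accumulate the weights. The use of polynomial multiples of an unknown denominator goes back to the Welch--Berlekamp decoder \cite{WB}. Determinants as potentials are familiar from optimal design and adaptive regression \cite{W70,LW}.

The proof compares two determinants. Every step multiplies $\det G_t$ by at least a fixed factor. While the error is much larger than $\|f-R\|$, the determinant on the subspace of pairs $(Qu,Pu)$, $u\in\cP_{m-N}$, grows much more slowly. A monotonicity property of Gram determinants of monomials shows that this cannot go on for long.

\section{Preliminaries}

Hermitian forms are identified with their matrices in the monomial bases, which are orthonormal in $L^2(\Theta)$. In particular, $G_0=I$.

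\subsection{Evaluation kernels}
If $(b_j)$ is an orthonormal basis for a positive definite form $G$, and $\ell$ is a linear functional, then $\sum_j|\ell(b_j)|^2=\sup_{b\neq0}|\ell(b)|^2/G(b)$. Hence
\begin{equation}\label{ker}
K_t(x)=\sup_{(q,h)\neq0}\frac{|q(x)|^2}{G_t(q,h)},\qquad
U_t(x)=\sup_{(q,h)\neq0}\frac{|f(x)q(x)-h(x)|^2}{G_t(q,h)}.
\end{equation}
Since $K_t(f-r_t)=\sum_j\overline{q_j}(fq_j-h_j)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{maj}
|f-r_t|\leq E_t.
\end{equation}

Let us check that both algorithms are well defined. Suppose that
\begin{equation}\label{fin}
\int(1+|f|^2)\,dw_t<\infty .
\end{equation}
Then $G_t$ is finite and $G_t\geq I$. Testing \eqref{ker} with $(1,0)$ and $(0,1)$, we see that $K_t>0$ on $\C^d$, and that $K_t\asymp1$ and $U_t\asymp1+|f|^2$ on $\Om$. The constants here depend on $G_t$. Thus $0<\|E_t\|<\infty$. In the WRA, since $g_t(\Om)\leq1$,
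\begin{equation}\label{ct}
c_t^{-1}=\int_{A_t}E_t\,dg_t\geq\frac\tau2\,\|E_t\|.
\end{equation}
In the WRA$(\eta)$ we have $c_t=\eta/\int E_t^2\,dg_t\in(0,\infty)$. In both cases $\int U_t\,d\omega_t\leq1$, so \eqref{fin} also holds for $w_{t+1}$.

\subsection{Determinants}
The first lemma is standard.

\begin{lemma}\label{Ldet}
Let $G$ be positive definite, $\Delta$ positive semidefinite, and $\alpha=\tr(G^{-1}\Delta)$. Then
\begin{gather}
\log(1+\alpha)\leq\log\det(G+\Delta)-\log\det G\leq\alpha,\label{d1}\\
(G+\Delta)^{-1}\leq G^{-1}-\frac1{1+\alpha}\,G^{-1}\Delta\,G^{-1}.\label{d2}
\end{gather}
If $\Delta(b)=\int|\ell_x(b)|^2\,d\omega(x)$ for linear functionals $\ell_x$, then
\[
\alpha=\int\sup_{b\neq0}\frac{|\ell_x(b)|^2}{G(b)}\,d\omega(x).
\]
\end{lemma}
\begin{proof}
The eigenvalues $\alpha_i$ of $G^{-1/2}\Delta G^{-1/2}$ lie in $[0,\alpha]$ and add up to $\alpha$. Hence $1+\alpha\leq\prod(1+\alpha_i)\leq e^\alpha$ and $(1+\alpha_i)^{-1}\leq1-\alpha_i/(1+\alpha)$. This gives \eqref{d1} and \eqref{d2}. For the last assertion, compute the trace in a $G$-orthonormal basis.
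\end{proof}

For a finite measure $\nu\geq\Theta$ on the closed polydisc, let $M_k(\nu)$ be the Gram matrix in $L^2(\nu)$ of the monomials of $\cP_k$. For measures on $\T$, the next lemma is a classical property of Toeplitz determinants.

\begin{lemma}\label{Lgram}
We have $\log\det M_m(\nu)\leq\la\,\log\det M_{m-N}(\nu)$.
\end{lemma}
\begin{proof}
Let $F(k_1,\ldots,k_d)$ be the logarithm of the Gram determinant of the monomials $z^\beta$ with $0\leq\beta_i<k_i$. It suffices to show that $F/(k_1\cdots k_d)$ is nonincreasing in each variable. By symmetry we consider the first one.

Fix $k_2,\ldots,k_d$, and let $W$ be the span of the corresponding monomials in $z_2,\ldots,z_d$. Put $V_0=\{0\}$ and $V_k=W+z_1W+\cdots+z_1^{k-1}W$. Define Hermitian forms on $W$ by
\[
S_k(u)=\dist\nolimits_{L^2(\nu)}(z_1^ku,V_k)^2 .
\]
These are the successive Schur complements of the Gram matrix, so
\[
F(k,k_2,\ldots,k_d)=\sum_{i<k}\log\det S_i.
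\]
Multiplication by $z_1$ is a contraction of $L^2(\nu)$ which maps $V_k$ into $V_{k+1}$. Therefore $S_{k+1}\leq S_k$. The sequence $\log\det S_k$ is thus nonincreasing, and so are its averages.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\subsection{The iteration inequalities}
To treat both algorithms at once, we set $\eta=1$ for the WRA. Then $\int U_t\,d\omega_t=\eta$ in both cases. Let $\Gamma_t$ be the upper left $n\times n$ block of $G_t^{-1}$, so that $\Gamma_0=I$.

\begin{lemma}\label{Lgrow}
For every $t\geq0$,
\begin{align}
\log\det G_t&\geq t\log(1+\eta),\label{g1}\\
\log\det\Gamma_t-\log\det\Gamma_{t+1}&\geq\frac1{1+\eta}\int|f-r_t|^2K_t\,d\omega_t.\label{g2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Delta=G_{t+1}-G_t$. By \eqref{ker} and Lemma \ref{Ldet}, $\tr(G_t^{-1}\Delta)=\int U_t\,d\omega_t=\eta$. So \eqref{g1} follows from \eqref{d1}.

Let $v(x)$ be the row vector of the monomials of $\cP_m$ evaluated at $x$. Put $y=(fv,-v)$, so that $\Delta=\int y^*y\,d\omega_t$. Let $b(x)$ be the column formed by the first $n$ entries of $G_t^{-1}y(x)^*$. The matrix $G_t^{-1}$ is the sum of the outer products of the coefficient vectors of the pairs $(q_j,h_j)$. Therefore
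\[
v\,\Gamma_tv^*=K_t,\qquad vb=\sum_jq_j\,\overline{(fq_j-h_j)}=K_t\,\overline{(f-r_t)}.
\]
The Cauchy--Schwarz inequality $|vb|^2\leq(v\Gamma_tv^*)(b^*\Gamma_t^{-1}b)$ now gives
\[
b^*\Gamma_t^{-1}b\geq|f-r_t|^2K_t.
\]
Taking upper left blocks in \eqref{d2}, we get $\Gamma_{t+1}\leq\Gamma_t-(1+\eta)^{-1}\int bb^*\,d\omega_t$. By the concavity of $\log\det$,
\[
\log\det\Gamma_{t+1}-\log\det\Gamma_t\leq\tr\big(\Gamma_t^{-1}(\Gamma_{t+1}-\Gamma_t)\big)\leq-\frac1{1+\eta}\int b^*\Gamma_t^{-1}b\,d\omega_t .
\]
This proves \eqref{g2}.
\end{proof}

\subsection{Comparison with a rational function}
Fix $R=P/Q\in\cR_N$, and write $e=f-R$ and $\kappa=\kappa(R)$. We normalize so that $\max_{\T^d}(|P|^2+|Q|^2)=1$. By the maximum principle,
\begin{equation}\label{PQ}
\kappa^{-1}\leq|Q|\leq1\quad\text{and}\quad|R|\leq\kappa\qquad\text{on }\Om.
\end{equation}
For a parameter $\theta\in(0,1]$, define
\[
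d\nu_t=d\Theta+(|e|^2+\theta^2)\,|Q|^2\,dw_t,\qquad D_t=\log\det M_{m-N}(\nu_t).
\]
The measures $\nu_t$ are finite by \eqref{fin}, and $D_0=0$. They appear only in the analysis.

\begin{proposition}\label{Pcomp}
Let $\Lambda=3\kappa^4\theta^{-2}$. For every $t\geq0$,
\begin{align}
D_{t+1}-D_t&\leq\int\Big(\min\{U_t,|e|^2K_t\}+\theta^2K_t\Big)\,d\omega_t,\label{c1}\\
\log\det G_t&\leq2n\log\Lambda+2\la D_t,\label{c2}\\
-\log\det\Gamma_t&\leq n\log\Lambda+\la D_t.\label{c3}
\end{align}
\end{proposition}
\begin{proof}
If $u\in\cP_{m-N}$, then $(Qu,Pu)\in\cP_m\times\cP_m$, and $fQu-Pu=eQu$ on $\Om$. Hence
\[
G_t(Qu,Pu)=\int(|Q|^2+|P|^2)|u|^2\,d\Theta+\int|eQu|^2\,dw_t\leq\int|u|^2\,d\nu_t .
\]
Let
\[
k_t(x)=\sup\Big\{|u(x)|^2:\ u\in\cP_{m-N},\ \int|u|^2d\nu_t\leq1\Big\}.
\]
Using the pairs $(Qu,Pu)$ in \eqref{ker}, we obtain
\[
|Q|^2k_t\leq K_t\qquad\text{and}\qquad|e|^2|Q|^2k_t\leq U_t .
\]
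On the other hand, Lemma \ref{Ldet} gives
\[
D_{t+1}-D_t\leq\int(|e|^2+\theta^2)|Q|^2k_t\,d\omega_t.
\]
Together these estimates yield \eqref{c1}.

Next, by \eqref{PQ}, on $\Om$ we have
\[
1+|f|^2\leq1+2\kappa^2+2|e|^2\leq3\kappa^2(1+|e|^2)\leq\Lambda\,(|e|^2+\theta^2)|Q|^2 .
\]
Since $|fq-h|^2\leq(1+|f|^2)(|q|^2+|h|^2)$ and $\Lambda\geq1$, it follows that
\[
G_t(q,h)\leq\Lambda\int(|q|^2+|h|^2)\,d\nu_t .
\]
In other words, $G_t\leq\Lambda\,\big(M_m(\nu_t)\oplus M_m(\nu_t)\big)$. Inverting and taking upper left blocks gives $\Gamma_t\geq\Lambda^{-1}M_m(\nu_t)^{-1}$. Now take determinants in these two inequalities and apply Lemma \ref{Lgram}. This gives \eqref{c2} and \eqref{c3}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Take $\theta=\min\{\dt,1\}$, so that $\log\Lambda\leq4L$ with $L=L(R,\dt)$. Suppose that $\|E_t\|>10\tau^{-1}\la\dt$ for all $0\leq t<T$. In view of \eqref{maj}, it is enough to show that $T\leq40nL$.

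For such $t$, let
\[
\gamma_t=\frac{2\dt}{\tau\|E_t\|}<\frac1{5\la}.
\]
Since $K_t/U_t=E_t^{-2}$, inequality \eqref{c1} reads
\[
D_{t+1}-D_t\leq c_t\int_{A_t}E_t\min\Big\{1,\frac{|e|^2}{E_t^2}\Big\}\,dg_t+c_t\int_{A_t}E_t\,\frac{\theta^2}{E_t^2}\,dg_t .
\]
In the first term we use $\min\{1,s^2\}\leq s$ and \eqref{ct}. This bounds it by $c_t\int|e|\,dg_t\leq c_t\dt\leq\gamma_t$. In the second term, $\theta/E_t\leq\gamma_t$ on $A_t$, and $c_t\int_{A_t}E_t\,dg_t=1$. Therefore
\[
D_{t+1}-D_t\leq\gamma_t+\gamma_t^2\leq\frac6{25\la}.
\]
Summing over $t<T$ and using \eqref{g1} and \eqref{c2}, we find
\[
T\log2\leq\log\det G_T\leq8nL+\tfrac{12}{25}\,T .
\]
As $\log2-\frac{12}{25}>\frac15$, we conclude that $T\leq40nL$. \qed

\subsection{Proof of Theorem \ref{th2}}
Now take $\theta=\sqrt\eta\,\min\{\dt,1\}$, so that $\log\Lambda\leq4L+\log(1/\eta)$. Suppose that
\[
\tau^2\|f-r_t\|^2>(1+\eta)^3\la\,\dt^2,\qquad0\leq t<T.
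\]
Here $K_t\,d\omega_t=c_t\,dg_t$. So \eqref{c1} gives
\[
D_{t+1}-D_t\leq c_t\int(|e|^2+\theta^2)\,dg_t\leq c_t(1+\eta)\dt^2 .
\]
By \eqref{g2} and the choice of $g_t$,
\[
\log\det\Gamma_t-\log\det\Gamma_{t+1}\geq\frac{c_t\,\tau^2\|f-r_t\|^2}{1+\eta}\geq(1+\eta)\,\la\,(D_{t+1}-D_t).
\]
We sum over $t<T$ and compare with \eqref{c3}:
\[
(1+\eta)\la D_T\leq-\log\det\Gamma_T\leq n\log\Lambda+\la D_T .
\]
Thus $\la D_T\leq\eta^{-1}n\log\Lambda$. Inserting this in \eqref{c2} and using \eqref{g1}, we obtain
\[
\frac{T\eta}2\leq T\log(1+\eta)\leq2n\,(1+\eta^{-1})\log\Lambda\leq\frac{4n}\eta\log\Lambda .
\]
Hence $T\leq8n\eta^{-2}\log\Lambda\leq32n\eta^{-2}\big(L+\log(1/\eta)\big)$. \qed

\subsection{Proof of Corollary \ref{cor}}
On $[-1,1]^d$, the conjugate of an element of $\cP_m$ agrees with an element of $\cP_m$. On $\T^d$ the same is true after multiplication by $(z_1\cdots z_d)^m$. Since $K_t>0$, formula \eqref{rt} shows that $r_t\in\cR_{2m}$.

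If $m=(d+1)N$, then $\la\leq(1+1/d)^d<2.72$. Every $\dt>\rho_N(f)$ is admissible in Theorem \ref{th1}, for a suitable $R$. So $\inf_t\|f-r_t\|\leq27.2\,\tau^{-1}\rho_N(f)$, which implies both assertions. \qed

\section{The number of iterations}

To prove Theorem \ref{th3} we show that a nearly best approximant can always be chosen with $\kappa$ under control. In this section $C$ denotes absolute constants.

\begin{lemma}\label{Lcond}
Under the hypotheses of Theorem \ref{th3}, for each $0<\e\leq1$ there is $R'\in\cR_N$ with
\[
\|f-R'\|\leq(1+\e)\sigma\qquad\text{and}\qquad\log\kappa(R')\leq C\,B(\e\dt).
\]
\end{lemma}
\begin{proof}
Note that $\dt\leq\sigma\leq1$. Choose $R=P/Q\in\cR_N$ such that $e=f-R$ satisfies $\|e\|\leq(1+\e/4)\sigma$.

\emph{Case} (a). We have $|e|\leq2/\zeta$, and so $|R|\leq3/\zeta$ on $\Om$. Let $Z$ consist of $N+1$ points of $\Om$ where $|Q|$ is smallest, and normalize so that $\max_Z|Q|=1$. Then $|Q|\geq1$ on $\Om\setminus Z$. By Lagrange interpolation, every $u\in\cP_N$ satisfies
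\[
\max_{|z|\leq1}|u(z)|\leq H\max_Z|u|,\qquad H=(N+1)(2/\zeta)^N\leq(2/\zeta)^{2N}.
\]
Let $Q_1,P_1\in\cP_N$ interpolate $Q/|Q|$ and $fQ/|Q|$, respectively, on $Z$. Put
\[
\beta=\frac{\e\sigma}{8H},\qquad Q'=Q+\beta Q_1,\qquad P'=P+\beta P_1,\qquad R'=P'/Q'.
\]
On $Z$ we have $|Q'|=|Q|+\beta$ and $fQ'-P'=fQ-P$, so $|f-R'|\leq|e|$. On $\Om\setminus Z$,
\[
|Q'|\geq(1-\e/8)|Q|\qquad\text{and}\qquad|fQ'-P'|\leq(|e|+\e\sigma/4)|Q|.
\]
Therefore
\[
\|f-R'\|\leq\frac{1+\e/2}{1-\e/8}\,\sigma\leq(1+\e)\sigma.
\]
Moreover, $|Q'|\geq\beta$ on $\Om$, and $|P'|+|Q'|\leq5H/\zeta$ on $\T$. So $\kappa(R')\leq40H^2/(\zeta\e\sigma)$, as required.

\emph{Case} (b). Let $\beta=(\e\sigma/8N)^{2p}$. Replace each zero $a$ of $Q$ with $|\operatorname{Im}a|<\beta$ by $a'=\operatorname{Re}a+i\beta$, and keep the other zeros and the leading coefficient. Call the resulting polynomial $Q'$, and let $R'=P/Q'$.

The function $b=Q/Q'$ is a product of at most $N$ factors $b_a=(x-a)/(x-a')$. On $[-1,1]$ these satisfy
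\[
|b_a|\leq1,\qquad|1-b_a|\leq2\min\{1,\beta/|x-\operatorname{Re}a|\}.
\]
Using $\min\{1,s\}^p\leq s^{1/2}$, we get $\|1-b_a\|_p\leq4\beta^{1/(2p)}$. Hence
\[
\|1-b\|_p\leq\sum_a\|1-b_a\|_p\leq\e\sigma/2.
\]
Since $f-R'=eb+f(1-b)$, it follows that $\|f-R'\|\leq(1+\e)\sigma$.

Every zero of $Q'$ is at distance at least $\beta$ from $\Om$. Comparing the linear factors one at a time gives
\[
\max_{|z|\leq1}|Q'(z)|\leq(3/\beta)^N\min_\Om|Q'|.
\]
Finally, expanding $P$ in Legendre polynomials and using $\|R'\|_1\leq3$,
\[
\max_\T|P|\leq C^N\|P\|_1\leq3\,C^N\max_\Om|Q'|.
\]
Thus $\kappa(R')\leq(1+3C^N)(3/\beta)^N$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For the WRA, take $\e=1$ in Lemma \ref{Lcond} and apply Theorem \ref{th1} to $R'$ at the level $2\sigma$. For the WRA$(\eta)$, take $\e=\eta$ and apply Theorem \ref{th2} at the level $(1+\eta)\sigma$. In each case $n\leq2m$, and $L(R',(1+\e)\sigma)+\log(1/\e)\leq C\,B(\e\dt)$.
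\end{proof}

\section{Rational approximation in the complex domain}

\subsection{Hardy spaces}

\begin{proof}[Proof of Theorem \ref{th4}]
On $\T$, the function $K_t$ is a strictly positive trigonometric polynomial of degree at most $m$. By the Fej\'er--Riesz theorem, $K_t=|a|^2$ for some $a\in\cP_m$ with no zeros in the closed disc. The polynomial $a^*(z)=z^m\overline{a(1/\bar z)}$ has degree exactly $m$, and all its zeros lie in the open disc.

By \eqref{rt}, $r_t=A/(aa^*)$ on $\T$, with $A\in\cP_{2m}$. Since $a$ and $a^*$ are coprime, there are $u\in\cP_m$ and $v\in\cP_{m-1}$ with $A=ua^*+va$. Then
\[
r_t=\frac ua+\frac v{a^*}.
\]
The last term is analytic in $|z|\geq1$ and vanishes at infinity. Therefore $\mathbf Pr_t=u/a\in\cR_m^+$.

As $\mathbf Pf=f$, we have $\|f-\mathbf Pr_t\|_p\leq\|\mathbf P\|_{L^p\to L^p}\|f-r_t\|_p$. Also $\rho_N(f)\leq\rho_N^+(f)$. The two estimates now follow from Theorems \ref{th1} and \ref{th2}, because $\la\leq1+1/\e$ when $m\geq(1+\e)N$, and $\mathbf P$ has norm one in $L^2$.
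\end{proof}

\subsection{Arbitrary compact sets}
For a general set $\Om$, the function $r_t$ is rational in $z$ and $\bar z$. In $L^p$, $p<2$, a random choice converts it into a quotient of holomorphic polynomials, and the degree is not doubled.

\begin{proposition}\label{Pround}
Let $\mu$ be a probability measure on $\Om$ and $1\leq p<2$. Let $\xi_j$ be independent standard complex Gaussian variables, and put $q=\sum\xi_jq_j$ and $h=\sum\xi_jh_j$, where $(q_j,h_j)$ is the basis used at step $t$. Then almost surely $q\neq0$ $\mu$-a.e., and
\[
\mathbb E\,\|f-h/q\|_{L^p(\mu)}^p\leq C_p\,\|E_t\|_{L^p(\mu)}^p .
\]
\end{proposition}
\begin{proof}
For fixed $x\in\Om$, the variables
\[
\xi=\frac{q(x)}{K_t(x)^{1/2}}\qquad\text{and}\qquad\xi'=\frac{f(x)q(x)-h(x)}{U_t(x)^{1/2}}
\]
are standard complex Gaussians, and $|f-h/q|(x)=E_t(x)\,|\xi'/\xi|$. Choose $s>1$ with $ps<2$. Then $\mathbb E|\xi|^{-ps}<\infty$, and H\"older's inequality gives $\mathbb E|\xi'/\xi|^p\leq C_p$. Both assertions follow from Fubini's theorem.
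\end{proof}

Combined with Theorem \ref{th1}, this gives near-best approximation in $L^p(\mu)$, $1\leq p<2$, by rational functions of degree $\lceil(1+\e)N\rceil$ on any compact planar set. The approximant may have poles in a $\mu$-null subset of $\Om$.

\section{Exponential sums}

The Fourier transform turns exponential sums into rational functions on a discrete subset of the circle. We can apply our results there because they allow an arbitrary measure.

\begin{proof}[Proof of Theorem \ref{th5}]
\emph{The discrete case.} Let $\Om$ be the set of $M$-th roots of unity, with the uniform probability measure $\mu$. The map $f\mapsto F(x)=\sum_kf_kx^k$ is an isometry from $\ell^2_M$ onto $L^2(\mu)$. If $z^M\neq1$, it sends $(z^k)_k$ to
\[
\frac{1-z^M}{1-zx}.
\]
The $N$-term sums which use only such $z$ are dense in $\Sigma_N$. Hence $\rho_N(F)\leq\sigma_N(f)$.

Conversely, after an arbitrarily small perturbation of its denominator, an element of $\cR_{2m}$ takes the form $b_0+\sum_{j=1}^{2m}b_j/(1-z_jx)$ with $z_j^M\neq1$. So the inverse image $s_t$ of $r_t$ belongs to $\overline{\Sigma_{2m+1}}$. The first assertion now follows from Theorem \ref{th2}, with $\tau=1$.

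For the number of steps, normalize so that $\|f\|_2=M^{-1/2}$. Then $|F|\leq1$, and we apply Theorem \ref{th3}(a) with $\zeta=1/M$ and tolerance $\dt M^{-1/2}$.

\emph{The continuous case.} For $k\in\Z$ let $z_k=(k-i)/(k+i)\in\T$. Put
\[
\Om=\{z_k\}_{k\in\Z}\cup\{1\},\qquad\mu=c\sum_{k\in\Z}\frac{\delta_{z_k}}{1+k^2},\qquad F(z_k)=(k+i)\hat f(k),
\]
where $c$ makes $\mu$ a probability measure, and let $F(1)=0$. By Parseval's identity, $f\mapsto F$ is a constant multiple of an isometry from $L^2[0,1]$ onto $L^2(\mu)$.

For $a\notin\Z$, the function
\[
u_a(x)=\frac{2\pi i\,e^{2\pi iax}}{e^{2\pi ia}-1}
\]
has Fourier coefficients $\hat u_a(k)=(a-k)^{-1}$. If $s$ is a combination of $N$ of these functions, then $(k+i)\hat s(k)$ is a rational function of $k$ of degree at most $N$, finite on $\Z\cup\{\infty\}$. In the variable $z$ it is therefore an element of $\cR_N$. By density, $\rho_N(F)\leq\sqrt c\,\sigma_N(f)$.

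Conversely, $r_t$ has degree at most $2m$ and no poles on $\T$, because $K_t>0$. So $r_t(z_k)/(k+i)$ is a rational function of $k$ which vanishes at infinity and has at most $2m+1$ poles, counted with multiplicity. None of these poles is real. By partial fractions, it is the sequence of Fourier coefficients of a combination $s_t$ of the functions $\partial_a^{\,l}u_a$, where $a$ runs over the poles and $l$ is less than the multiplicity of $a$. Replacing derivatives by difference quotients shows that $s_t\in\overline{\Sigma_{2m+1}}$. Since $\|F-r_t\|_{L^2(\mu)}=\sqrt c\,\|f-s_t\|_2$, Theorem \ref{th2} completes the proof.
\end{proof}

\begin{remark}
The frequencies of $s_t$ may be complex even when those of the best approximant are real. All operation counts in this paper refer to exact arithmetic. We do not know whether an absolute constant can be achieved efficiently with degree exactly $N$. In $H^2$, Theorem \ref{th4} with $m=N$ gives the factor $(1+\eta)^{3/2}\sqrt{N+1}$.
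\end{remark}

\end{document}
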